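\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Solvability of unit equations in orders of central simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

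\begin{abstract}
Skolem's conjecture predicts that a linear equation in the units of a number field is solvable as soon as it is solvable modulo every integer. We prove its noncommutative counterpart, for any number of terms with invertible coefficients, in every order of a central simple algebra of degree at least three over a number field. There is one exception, which cannot be removed: two-term equations in algebras of degree four over $\Q$ that are ramified at infinity. We apply this to the unit sum number problem. Outside the exceptional family, every element of a maximal order in a division algebra of degree at least three is a sum of two units. Inside it three units suffice, and in general two do not. Solutions are constructed from maximal subfields with prescribed local behaviour.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a number field with ring of integers $\oo$. A \emph{unit equation} is an equation $a_1u_1+\dots+a_su_s=c$ with coefficients in $k^\times$, to be solved in units $u_i$ of $\oo$. There are two classical questions about the existence of solutions. The first is whether congruences are the only obstruction. Skolem \cite{Sko37} conjectured that they are. The second, the \emph{unit sum number problem} \cite{GPS98,AV05,BFT11}, asks how many units are needed to write every element of a given ring as a sum of units. For $\oo$ no finite number suffices, by a theorem of Jarden--Narkiewicz \cite{JN07} and Hajdu \cite{Haj07}.

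In this article we treat both questions for orders in central simple algebras of degree at least three.

Let $A$ be a central simple $k$-algebra of degree $n\geq3$, and let $\cO\subset A$ be any $\oo$-order. Given $s\ge2$ and $a_i,b_i,c\in A^\times$, consider the equation
\begin{equation}\label{eq:unit}
a_1u_1b_1+\dots+a_su_sb_s=c,\qquad u_1,\dots,u_s\in\cO^\times .
\end{equation}
We say that it is \emph{solvable modulo $m$} if the difference of the two sides lies in $m\cO$ for some $u_i\in\cO^\times$. We call $A$ \emph{definite quartic} if $A\otimes_kk_v\cong M_2(\HH)$ for every archimedean place $v$, where $\HH$ is the algebra of Hamilton's quaternions. In that case $n=4$ and $k$ is totally real. We call $A$ \emph{exceptional} if it is definite quartic and $k=\Q$.

\begin{thm}[Thm. \ref{thm:localglobal}]\label{intro:A}
Assume that $s\geq3$ or that $A$ is not exceptional. If \eqref{eq:unit} is solvable modulo every positive integer, then it has infinitely many solutions.
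\end{thm}

For maximal orders the congruences can be solved, and we obtain the following.

\begin{thm}[Thm. \ref{thm:twounits}, Prop. \ref{prop:counter}]\label{intro:B}
Let $\cO$ be a maximal order in a central division algebra $A$ of degree $n\geq3$ over a number field.

(1) If $A$ is not exceptional, every element of $\cO$ is a sum of two units, in infinitely many ways.

(2) If $A$ is exceptional, every non-zero element of $\cO$ is a sum of three units. If moreover $A\otimes\Q_p$ is a division algebra for some $p\geq5$, then a positive proportion of the rational integers are not sums of two units, although they are such sums modulo every integer.
\end{thm}

Skolem's conjecture itself is known only in special cases, for instance for multiplicative groups of rank one \cite{BBL13}. Its relation to the Brauer--Manin obstruction is discussed in \cite{HV10}. Sums of two units in a number field are very sparse: if the field has no real quadratic subfield, only finitely many rational integers are of this form \cite{TVY25} (see also \cite{VZ26}). On the noncommutative side, Huang \cite{Hua20} proved finiteness theorems for unit equations in certain semigroups of quaternions. The existence results in the literature concern matrix rings. Following Zelinsky \cite{Zel54}, Henriksen \cite{Hen74} showed that, over any ring, a square matrix of size at least two is a sum of three units, and of two if it is diagonal. V\'amos and Wiegand \cite{VW11} showed that two units suffice over a Dedekind domain of class number $h$ when the size is at least $2h$. These proofs use elementary matrices and block decompositions, neither of which exists in a division algebra.

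Our method gives more than existence. For $\nu=(\nu_1,\dots,\nu_s)\in(k^\times)^s$, let $Y_\nu$ be the affine $k$-variety
\begin{equation}\label{eq:Y}
x_1+\dots+x_s=c,\qquad \Nrd(x_i)=\nu_i\quad(1\le i\le s).
\end{equation}

\begin{thm}[Thm. \ref{thm:strong}]\label{intro:C}
Assume that $s\geq3$ or that $A$ is not definite quartic. If the $\nu_i$ are positive at the real places where $A$ ramifies, then $Y_\nu(k)$ is dense in $Y_\nu(\A_f)$.
\end{thm}

We explain the proof for $s=2$. A point of $Y_\nu$ is determined by $z=x_1^{-1}x_2$, and the only constraints on $z$ are the values of the polynomial $\Nrd(t+z)$ at $t=0$ and $t=1$. These are linear conditions on the polynomial, and they leave $n-2$ coefficients free. We first choose a global polynomial that imitates the given local solutions. We then embed the field it defines into $A$, in a prescribed position at every finite place. The second step meets an obstruction from class field theory. We remove it by using the free coefficients to make the field inert at one auxiliary place.

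This obstruction is the ``selectivity'' of Chevalley \cite{Che36}, Chinburg--Friedman \cite{ChF99} and Arenas-Carmona \cite{AC12}; see \cite{CTX09} for its Brauer--Manin interpretation. Removing a global obstruction by making a torus anisotropic at one more place is a standard device in Galois cohomology. It is used, for example, in Lee's construction of special points on Shimura varieties \cite{Lee18}.

We also say what is not proved here. Nothing is claimed about Skolem's conjecture for number fields. Quaternion algebras are excluded, and Theorem \ref{intro:B}(1) is false for them (Remark \ref{rem:quaternion}). For the exceptional algebras whose primes of local index four are exactly $2$ and $3$, we do not decide whether two units suffice.

The plan is as follows. Section 2 recalls the facts on central simple algebras that we use. Section 3 attaches polynomials to a solution and studies solutions over local fields. In Section 4 we construct global solutions under a condition $(\dagger)$ on these polynomials, verify the condition, and deduce Theorems \ref{intro:A} and \ref{intro:C}. Section 5 treats sums of units. A counting lemma over finite fields is proved in the appendix.

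\medskip
\textbf{Notations}

A subscript $v$ denotes completion at a place $v$ of $k$. We write $\A_f$ for the finite ad\`eles of $k$, and $\A_L^\times$ for the id\`eles of a number field $L$. The reduced norm and trace are $\Nrd$ and $\Trd$, and a superscript $1$ denotes the elements of reduced norm one. For a finite set $T$ of finite places, $\oo_T\subset k$ is the ring of $T$-integers and $\cO_T=\cO\otimes_\oo\oo_T$. The set of real places where $A$ ramifies is $S_\HH$; if it is non-empty, $n$ is even. Unless the contrary is stated, $n\geq3$.

\section{Central simple algebras over local and global fields}

References for this section are \cite{Rei75}, \cite{PR94} and \cite{CF67}.

\subsection{Preliminaries}

\begin{itemize}
\item[(F1)] A field $L$ of degree $n$ over $k$ embeds in $A$ if and only if $L_u$ splits $A_v$ for all places $u\mid v$. For finite $v$, every field of degree $n$ over $k_v$ embeds in $A_v$ \cite[\S\S28, 31, 32]{Rei75}.
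\item[(F2)] (Hasse--Schilling) $\Nrd(A^\times)$ consists of the elements of $k^\times$ that are positive at $S_\HH$ \cite[(33.15)]{Rei75}.
\item[(F3)] (Eichler, Kneser) $A^1$ is dense in $(A\otimes\A_f)^1$ \cite[Thm. 7.12]{PR94}. This applies because $A_v^1$ is non-compact for archimedean $v$ when $n\ge3$. In particular $\cO^1$ is dense in $\prod_{v\nmid\infty}\cO_v^1$.
\item[(F4)] For a finite extension $L/k$, the subgroup $k^\times N_{L/k}(\A_L^\times)$ of $\A_k^\times$ is open of finite index. Its class field is the maximal abelian subextension of $L/k$ \cite[Ch. VII and Exercise 8]{CF67}.
\item[(F5)] For finite $v$, the maximal orders of $A_v$ are all conjugate. Each is isomorphic to $M_r(\Delta)$, where $\Delta$ is the valuation ring of a central division algebra over $k_v$. We have $\Nrd(\Delta^\times)=\oo_v^\times$, and every element of $M_r(\Delta)$ has the form $gdg'$ with $g,g'\in\mathrm{GL}_r(\Delta)$ and $d$ diagonal \cite[\S\S14, 17]{Rei75}.
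\end{itemize}

\subsection{Characteristic polynomials}\label{ss:char}

Let $\cP$ be the affine space of monic polynomials of degree $n$. For a field $E\supset k$ and $z\in A_E=A\otimes_kE$, put
\[
P_z(t)=\Nrd(t+z)\in\cP(E).
\]
This is the reduced characteristic polynomial of $-z$. Each geometric fibre of $P:A\to\cP$ is a finite union of conjugacy classes and has dimension $n^2-n$.

Suppose that $P_z$ is separable. Then $E[z]$ is a maximal \'etale subalgebra of $A_E$, so each of its field factors splits $A_E$. The map $P$ is smooth at $z$, since its restriction to $E[z]$ is \'etale there. Finally, every $z'\in A_E$ with $P_{z'}=P_z$ is $A_E^\times$-conjugate to $z$. Indeed, the transporter is a torsor under the torus of units of $E[z]$, and is trivial by Hilbert's Theorem 90.

\section{Unit equations over local fields}

Fix $s\geq2$ and $c\in A^\times$. For a field $E\supset k$ let
\[
X(E)=\{x\in(A_E^\times)^s\mid x_1+\dots+x_s=c\}.
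\]
For $\nu\in(E^\times)^s$, the equations \eqref{eq:Y} define a subvariety $Y_\nu$ of $X_E$.

\subsection{The polynomials attached to a solution}

For $x\in X(E)$ put $y_j=c-x_1-\dots-x_j$, so that $y_0=c$ and $y_{s-1}=x_s$. For $1\le j\le s-1$ put
\[
z_j=x_j^{-1}y_j,\qquad f_j=P_{z_j},\qquad\text{and let}\quad f(x)=(f_1,\dots,f_{s-1}).
\]
Then $y_{j-1}=x_j(1+z_j)$ and $y_j=x_jz_j$. Taking reduced norms, we see that $f$ maps $Y_\nu$ into the affine subspace $B_\nu\subset\cP^{s-1}$ defined by
\begin{equation}\label{eq:B}
\begin{gathered}
\nu_1f_1(1)=\Nrd(c),\qquad \nu_{s-1}f_{s-1}(0)=\nu_s,\\
\nu_jf_j(0)=\nu_{j+1}f_{j+1}(1)\quad(1\le j\le s-2).
\end{gathered}
\end{equation}
Write $f_j=f_j(0)(1-t)+f_j(1)t+t(t-1)g_j$ with $g_j$ monic of degree $n-2$. The values $f_1(0),\dots,f_{s-2}(0)$ and the non-leading coefficients of the $g_j$ are affine coordinates on $B_\nu$. In particular $\dim B_\nu=(s-1)n-s$.

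We call a tuple $(f_j)$ \emph{regular} if each $f_j$ is separable and $f_j(0)f_j(1)\neq0$. We call $x$ regular if $f(x)$ is. Conversely, let $z_1,\dots,z_{s-1}\in A_E$ be such that all $z_j$ and $1+z_j$ are invertible. They come from a unique $x\in X(E)$, given recursively by
\begin{equation}\label{eq:inverse}
y_0=c,\qquad x_j=y_{j-1}(1+z_j)^{-1},\qquad y_j=x_jz_j,\qquad x_s=y_{s-1}.
\end{equation}
This $x$ lies in $Y_\nu$ if and only if $f(x)\in B_\nu$.

\begin{lem}\label{lem:open}
Let $v$ be a finite place. The regular points form an open subset of $X(k_v)$. On this subset the maps $x\mapsto f(x)\in\cP(k_v)^{s-1}$ and $x\mapsto(\Nrd x_i)_i\in(k_v^\times)^s$ are open.
\end{lem}

\begin{proof}
By \eqref{eq:inverse}, the $z_j$ identify the regular points with an open subset of $A_v^{s-1}$. The first map is then open by \S\ref{ss:char}. The norms are recovered from $f(x)$ by solving \eqref{eq:B} for $\nu_1,\nu_2,\dots,\nu_s$ in turn. They can be varied freely by varying $f_1(1),\dots,f_{s-1}(1)$ and $f_{s-1}(0)$.
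\end{proof}

\subsection{Density of regular solutions}

\begin{prop}\label{prop:dense}
Let $v$ be a finite place and $\nu\in(k_v^\times)^s$. The regular points are dense in $Y_\nu(k_v)$.
\end{prop}

\begin{proof}
Let $G_i$ be the hypersurface $\Nrd=\nu_i$. It is smooth and geometrically irreducible of dimension $n^2-1$. Put $d_m=m(n^2-1)-n^2$.

\textbf{Step 1.} \emph{The non-regular locus of $Y_\nu$ has dimension less than $d_s$.} We work over an algebraic closure.

If $y\neq0$, the function $\Nrd(y-x)$ is not constant on $G_i$. Otherwise, comparing degrees, we would have an identity $\Nrd(y-x)=(-1)^n\Nrd(x)+\mathrm{const}$. Its part of degree $n-1$ says that $\Trd(y\cdot\mathrm{adj}\,x)=0$ for all $x$, whence $y=0$.

It follows that the representations of $y$ as a sum of two terms, taken from given $G_i$, form a set of dimension at most $d_2=n^2-2$ if $y\neq0$, and at most $d_2+1$ if $y=0$. For $m\geq3$ terms the dimension is at most $d_m$ for every $y$. To see this, fix the first $m-2$ terms, and note that they add up to $y$ only on a subset of codimension at least $n^2-1$.

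Let $1\le j\le s-2$. In $G_1\times\dots\times G_j$, the condition $\Nrd(y_j)=0$ defines a proper closed subset, by the non-constancy above. The condition $y_j=0$ has codimension at least $n^2-1$. Since $y_j$ is the sum of the remaining $s-j\geq2$ terms, the locus $\Nrd(y_j)=0$ in $Y_\nu$ has dimension at most $d_s-1$.

Outside these loci $x$ is determined by the $z_j$, so the fibres of $f$ have dimension at most $(s-1)(n^2-n)$. As $\dim B_\nu+(s-1)(n^2-n)=d_s$, it remains to see that $B_\nu$ contains a regular tuple. It clearly contains one with all $f_j(0)f_j(1)\neq0$. The polynomials $f_j$ and $t(t-1)$ are then coprime, so $f_j+\lambda t(t-1)$ is separable for general $\lambda$. It is still monic of degree $n$, because $n\geq3$.

\textbf{Step 2.} Let $x\in Y_\nu(k_v)$ be a point whose components are not all proportional. The tangent space of $G_i$ at $x_i$ is the kernel of $\xi\mapsto\Trd(x_i^{-1}\xi)$. Two of these hyperplanes are distinct, so the sum map $\prod G_i\to A_v$ is smooth at $x$. Thus $Y_\nu$ is smooth of dimension $d_s$ at $x$. By the implicit function theorem and Step 1, every neighbourhood of $x$ in $Y_\nu(k_v)$ contains regular points.

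\textbf{Step 3.} In the remaining case $x_i=\lambda_ic$, with $\lambda_i\in k_v^\times$ and $\sum\lambda_i=1$. There are $i\neq j$ with $\lambda_i+\lambda_j\neq0$. Put $y=x_i+x_j$ and $\lambda=\lambda_j/\lambda_i$, so $\lambda\neq0,-1$. For a uniformizer $\pi$ and a large integer $N$, let
\[
h(t)=t^n+\pi^{nN+1}\frac{(t-\lambda)(t-\lambda-1)}{\lambda(\lambda+1)}.
\]
The polynomial $\pi^{-nN}h(\pi^Nt)$ is Eisenstein. Fix a maximal order $\mathcal M$ of $A_v$. By (F1) and (F5) there is $e\in\pi^N\mathcal M$ with $P_e=h$. The element $z=\lambda+e$ is not a scalar, and
\[
\Nrd(z)=h(\lambda)=\lambda^n,\qquad\Nrd(1+z)=h(1+\lambda)=(1+\lambda)^n .
\]
Replace $(x_i,x_j)$ by $(y(1+z)^{-1},\,y(1+z)^{-1}z)$. This gives a point of $Y_\nu(k_v)$ to which Step 2 applies, and it tends to $x$ as $N\to\infty$.
\end{proof}

\section{Construction of solutions with prescribed local behaviour}

In \S\S\ref{ss:one}--\ref{ss:verify}, $T$ is a finite set of finite places such that $\cO_v\cong M_n(\oo_v)$ for all finite $v\notin T$, and such that $c\in\cO_T^\times$. Let $M_T$ be the compositum of the abelian extensions of $k$ of degree at most $n$ that are unramified at the finite places outside $T$. It is finite over $k$ by Hermite's theorem. An \emph{auxiliary place} is a finite place $w\notin T$ that splits completely in $M_T$. There are infinitely many.

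\subsection{Construction of an element with prescribed characteristic polynomial}\label{ss:one}

\begin{prop}\label{prop:element}
For each finite $v$ let $\Omega_v\subset A_v$ be open, with $\Omega_v=\cO_v$ for almost all $v$. For $v\notin T$, assume that $\Omega_v$ is stable under conjugation by an open subgroup $U_v\subset\cO_v^\times$ with $\Nrd(U_v)=\oo_v^\times$. Let $f\in\cP(k)$ satisfy the following conditions:
\begin{itemize}
\item[(a)] for every finite $v$ there is $z_v\in\Omega_v$ with $P_{z_v}=f$;
\item[(b)] $f$ has no root in $k_v$ for $v\in S_\HH$;
\item[(c)] $f$ is irreducible over $k_w$ for some auxiliary place $w$.
\end{itemize}
Then there is $z\in A$ with $P_z=f$ that lies in every $\Omega_v$.
\end{prop}

\begin{proof}
By (c), $L=k[t]/(f)$ is a field. Its completions split $A$: at finite places by (a) and \S\ref{ss:char}, and at infinite places by (b). By (F1) there is $z_0\in A$ with $P_{z_0}=f$. We identify $L$ with $k[z_0]$.

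For almost all $v$ we may take $z_v=z_0$ and $U_v=\cO_v^\times$. By \S\ref{ss:char} there is therefore $g\in(A\otimes\A_f)^\times$ with $z_v=g_vz_0g_v^{-1}$ for all finite $v$. For $v\in T$, choose a compact open subgroup $U_v\subset A_v^\times$ so small that the $U_v$-conjugates of $z_v$ lie in $\Omega_v$. Put $U=\prod U_v$.

Let $E$ be the class field of the subgroup
\[
H=k^\times\cdot N_{L/k}(\A_L^\times)\cdot\Nrd(U)\subset\A_k^\times .
\]
By (F4) we have $E\subset L$. Since $H\supset\oo_v^\times$ for finite $v\notin T$, we also have $E\subset M_T$. Thus $w$ splits completely in $E$, while $L\otimes_kk_w$ is a field. Hence $E=k$ and $H=\A_k^\times$.

Regard $\Nrd(g)$ as an id\`ele with archimedean components $1$, and write
\[
\Nrd(g)=\lambda\cdot N_{L/k}(l)\cdot\Nrd(u),\qquad\lambda\in k^\times,\ l\in\A_L^\times,\ u\in U.
\]
All places of $L$ above $S_\HH$ are complex, so $\lambda$ is positive at $S_\HH$. By (F2), $\lambda=\Nrd(\gamma_0)$ with $\gamma_0\in A^\times$. If $l_f$ is the finite part of $l$, then $u^{-1}gl_f^{-1}\gamma_0^{-1}$ has reduced norm one. By (F3) there is $\gamma_1\in A^1\cap Ugl_f^{-1}\gamma_0^{-1}$. So $\gamma=\gamma_1\gamma_0$ lies in $Ugl_f^{-1}$. As $l_f$ commutes with $z_0$, the element $z=\gamma z_0\gamma^{-1}$ is $U_v$-conjugate to $z_v$ for every finite $v$.
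\end{proof}

\subsection{Construction of a solution under condition $(\dagger)$}

\begin{thm}\label{thm:construction}
For $v\in T$ let $W_v\subset X(k_v)$ be open. Suppose that

\smallskip
$(\dagger)$ there are $\nu\in(\oo_T^\times)^s$ and $(f_j)\in B_\nu(k)$, with all $f_j\in\oo_T[t]$, such that
\begin{itemize}
\item[(a)] $(f_j)\in f(W_v)$ for every $v\in T$;
\item[(b)] each $f_j$ is positive on $k_v=\R$ for every $v\in S_\HH$;
\item[(c)] each $f_j$ is irreducible modulo some auxiliary place $w$.
\end{itemize}
Then there is $x\in Y_\nu(k)$ with all $x_i\in\cO_T^\times$ and with $x\in W_v$ for every $v\in T$.
\end{thm}

\begin{proof}
The tuple $(f_j)$ is regular by (c). For $v\in T$, choose a point of $W_v$ above it, with associated elements $z_{j,v}$. Choose open neighbourhoods $\Omega_{j,v}$ of the $z_{j,v}$ so small that \eqref{eq:inverse} maps $\prod_j\Omega_{j,v}$ into $W_v$.

We construct $z_1,\dots,z_{s-1}\in A$ in turn, with $P_{z_j}=f_j$, and define $x_j$ and $y_j$ by \eqref{eq:inverse}. Before the $j$-th step we assume that $y=y_{j-1}$ has the following properties:
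\begin{equation}\label{eq:induction}
y\in\cO_T,\qquad\Nrd(y)=\nu_jf_j(1),\qquad\operatorname{rank}(y\bmod v)\geq n-1\ \text{ for finite }v\notin T.
\end{equation}
They hold for $y_0=c$.

Let $v\notin T$ be finite, and identify $\cO_v$ with $M_n(\oo_v)$. Consider the following conditions on $z\in\cO_v$:
\begin{equation}\label{eq:localz}
1+z\in\cO_v^\times y,\qquad\operatorname{rank}(z\bmod v)\geq n-1.
\end{equation}
If $f_j(0)f_j(1)$ is a unit at $v$, they hold for every $z\in\cO_v$ with $P_z=f_j$, and we put $\Omega_v=\cO_v$.

At the finitely many other $v\notin T$, let $\Omega_v$ be the open set defined by \eqref{eq:localz}. It is stable under conjugation by $U_v=\cO_v^\times\cap y^{-1}\cO_v^\times y$. By the Smith normal form of $y$, this group contains a conjugate of the diagonal subgroup of $\mathrm{GL}_n(\oo_v)$. Hence $\Nrd(U_v)=\oo_v^\times$.

We check that $\Omega_v$ contains an element with polynomial $f_j$. Let $C$ be the negative of the companion matrix of $f_j$, so $P_C=f_j$. Both $C$ and $1+C$ have rank at least $n-1$ modulo $v$. By \eqref{eq:induction}, $y$ and $1+C$ have the same Smith normal form $\diag(1,\dots,1,f_j(1))$. Write $y=g(1+C)g'$ with $g,g'\in\cO_v^\times$. Then $g'^{-1}Cg'$ lies in $\Omega_v$.

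For $v\in T$ put $\Omega_v=\Omega_{j,v}$, and let $z_j$ be given by Proposition \ref{prop:element}. By \eqref{eq:localz}, $x_j=y(1+z_j)^{-1}$ lies in $\cO_T^\times$, and $\Nrd(x_j)=\nu_j$. The element $y_j=x_jz_j$ lies in $\cO_T$, has reduced norm $\nu_jf_j(0)$, and has rank at least $n-1$ modulo every finite $v\notin T$. If $j<s-1$, it satisfies \eqref{eq:induction} for the index $j+1$, by \eqref{eq:B}. If $j=s-1$, its reduced norm is $\nu_s$, so $x_s=y_{s-1}\in\cO_T^\times$.
\end{proof}

\subsection{Positive polynomials and verification of $(\dagger)$}\label{ss:verify}

\begin{prop}\label{prop:dagger}
Let $\nu\in(\oo_T^\times)^s$ be positive at $S_\HH$. For $v\in T$, let $W_v\subset X(k_v)$ be an open set that meets $Y_\nu(k_v)$.

(1) If $s\geq3$ or $A$ is not definite quartic, then $(\dagger)$ holds with this $\nu$.

(2) If $s=2$, $A$ is definite quartic and $k\neq\Q$, then $(\dagger)$ holds with $(\eta^2\nu_1,\eta^{-2}\nu_2)$ in place of $\nu$, for some $\eta\in\oo^\times$.
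\end{prop}

\begin{proof}
The coordinates given after \eqref{eq:B} make $B_\nu$ an affine space over $\oo_T$. Let $v\in T$. By Proposition \ref{prop:dense} and Lemma \ref{lem:open}, $f(W_v)$ contains an open subset of $\cP(k_v)^{s-1}$ that meets $B_\nu(k_v)$. Next, choose an auxiliary place $w$ with large residue field. Give $f_1(0),\dots,f_{s-2}(0)$ arbitrary non-zero values modulo $w$. Lemma \ref{lem:finite}(2) then provides a point of $B_\nu$ modulo $w$ whose components are all irreducible. So (a) and (c) hold on non-empty open subsets of the $B_\nu(k_v)$, for $v\in T\cup\{w\}$. It remains to reconcile them with (b).

(1) For $v\in S_\HH$ let $B_v^+\subset B_\nu(k_v)$ be the open set defined by (b). We claim that it contains balls of arbitrarily large radius, unless $s=2$ and $n=4$. If $s=2$ and $n\geq6$, put $h_1=t^2(1-t)^2$. If $s\geq3$, put
\[
h_1=\frac{(1-t)^2}{\nu_1},\qquad h_j=\frac{t^2+(1-t)^2}{\nu_j}\quad(1<j<s-1),\qquad h_{s-1}=\frac{t^2}{\nu_{s-1}}.
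\]
In both cases $B_\nu$ is stable under translation by multiples of $h=(h_j)$. Each $h_j$ is non-negative on $\R$. At each zero of $h_j$, the value of $f_j$ is a positive constant on $B_\nu$, by \eqref{eq:B}.

Let $(f_j)$ range over a ball in $B_\nu(k_v)$. Then $f_j$ is positive outside a fixed compact set that avoids the zeros of $h_j$, because $f_j$ is monic of even degree. Hence the translate of the ball by $Rh$ lies in $B_v^+$ for large $R$. This proves the claim. If $s=2$ and $n=4$, the set $B_v^+$ is at least non-empty. It contains $t^2(1-t)^2+\alpha(1-t)^2+\beta t^2$, where $\alpha,\beta>0$ are the prescribed values at $0$ and $1$.

Suppose that some archimedean place is not in $S_\HH$. Strong approximation for affine space away from that place gives a point of $B_\nu(\oo_T)$ satisfying (a), (b) and (c). Otherwise, by our hypothesis, the claim applies at every archimedean place. The points of $B_\nu(\oo_T)$ satisfying (a) and (c) contain a coset of a full lattice in $B_\nu(k\otimes_\Q\R)$, and this coset meets $\prod_vB_v^+$.

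(2) Put $e_0=t-1$, $e_1=t$, $e_\infty=t(t-1)$ and $\gamma=\Nrd(c)$. For $\eta\in\oo^\times$ and $\xi_0,\xi_1\in\oo_T$ let
\[
F=\eta^2\nu_1e_\infty^2+\eta^{-2}\nu_2e_0^2+\gamma e_1^2+\xi_0e_0e_\infty+\xi_1e_1e_\infty,\qquad f_1=F/(\eta^2\nu_1).
\]
Then $\xi_0,\xi_1$ are affine coordinates on $B_{(\eta^2\nu_1,\eta^{-2}\nu_2)}$ over $\oo_T$. By the first paragraph there is a non-zero ideal $\mm\subset\oo$ such that (a) and (c) hold whenever $\eta\equiv1\pmod\mm$ and $\xi_0,\xi_1$ lie in two suitable cosets of $\mm$ in $\oo_T$.

Fix a real place. Since $e_0e_1=e_1e_\infty-e_0e_\infty$, for any $\theta\in\R$ the last two terms of $F$ add up to
\[
(\xi_0+\theta)e_0e_\infty+(\xi_1-\theta)e_1e_\infty+\theta e_0e_1 .
\]
A ternary quadratic form with diagonal coefficients $1$ and mixed coefficients of absolute value less than $1$ is positive definite. Choose $\delta>0$ with $\delta^2$ smaller than $\nu_1\nu_2$, $\nu_1\gamma$ and $\nu_2\gamma$ at all real places. Then $F$ is positive on $\R$ provided that, for some $\theta$,
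\begin{equation}\label{eq:theta}
|\xi_0+\theta|\le\delta,\qquad|\xi_1-\theta|\le\delta|\eta|,\qquad|\theta|\le\delta/|\eta|.
\end{equation}

Every product of intervals in $k\otimes_\Q\R$ of sufficiently large volume meets every coset of $\mm$. Indeed, by Dirichlet's unit theorem its sides can be made comparable by multiplication by a unit. As $k\neq\Q$ is totally real, we can choose $\eta\equiv1\pmod\mm$ for which
\[
\prod_{v\mid\infty}\max(1,|\eta|_v)=\prod_{v\mid\infty}\max(1,|\eta|_v^{-1})
\]
is as large as we please. We can therefore choose $\xi_0$ in its coset with $|\xi_0|_v\le\frac\delta2\max(1,|\eta|_v^{-1})$ for all $v\mid\infty$. After that we can choose $\xi_1$ in its coset with
\[
|\xi_1|_v\le\delta|\eta|_v\ \text{ if }|\eta|_v\geq1,\qquad|\xi_0+\xi_1|_v\le\delta/2\ \text{ if }|\eta|_v<1.
\]
Then \eqref{eq:theta} holds with $\theta=0$ in the first case and with $\theta=\xi_1$ in the second.
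\end{proof}

\subsection{Proof of strong approximation and of the local-global principle}

\begin{thm}\label{thm:strong}
Assume that $s\geq3$ or that $A$ is not definite quartic. If $\nu\in(k^\times)^s$ is positive at $S_\HH$, then $Y_\nu(k)$ is dense in $Y_\nu(\A_f)$.
\end{thm}

\begin{proof}
Every non-empty open subset of $Y_\nu(\A_f)$ contains a non-empty set
\[
\prod_{v\in T}\bigl(W_v\cap Y_\nu(k_v)\bigr)\times\prod_{v\notin T}\bigl(\cO_v^s\cap Y_\nu(k_v)\bigr),
\]
with $W_v\subset X(k_v)$ open and $T$ as large as we like. Apply Proposition \ref{prop:dagger}(1) and Theorem \ref{thm:construction}.
\end{proof}

\begin{rem}
If $s=2$ and $A$ is definite quartic, density fails whenever $Y_\nu(\A_f)\ne\emptyset$. At each real place, the polynomial $f_1$ of a rational point equals $|q|^2$ for a monic complex quadratic $q$ with $|q(0)|$ and $|q(1)|$ given. So its coefficients are bounded. The rational points in a compact open subset of $Y_\nu(\A_f)$ thus have only finitely many polynomials. The adelic points in it have infinitely many, by Lemma \ref{lem:open} and Proposition \ref{prop:dense}.
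\end{rem}

Let $\overline{\cO^\times}$ be the closure of $\cO^\times$ in $\prod_{v\nmid\infty}\cO_v^\times$. By compactness, \eqref{eq:unit} is solvable modulo every integer if and only if it has a solution in $\overline{\cO^\times}$.

\begin{thm}\label{thm:localglobal}
Assume that $s\geq3$ or that $A$ is not exceptional. Let $\hat u\in(\overline{\cO^\times})^s$ satisfy $\sum a_i\hat u_ib_i=c$. Then every neighbourhood of $\hat u$ contains infinitely many solutions of \eqref{eq:unit}.
\end{thm}

\begin{proof}
Choose a non-empty $T$ as at the start of this section, with $a_i,b_i\in\cO_T^\times$. Enlarging it, we may assume that the neighbourhood is given by open sets $N_v\subset(\cO_v^\times)^s$ for $v\in T$. Let
\[
W_v=\{(a_iu_ib_i)_i\mid u\in N_v\}\cap X(k_v).
\]
This is an open neighbourhood of $(a_i\hat u_{i,v}b_i)_i$ in $X(k_v)$. By Proposition \ref{prop:dense} and Lemma \ref{lem:open}, the reduced norms of its points fill a neighbourhood of $(\Nrd(a_i\hat u_{i,v}b_i))_i$.

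Choose $\epsilon_i\in\cO^\times$ close to $\hat u_i$ at $T$, and put $\nu_i=\Nrd(a_i\epsilon_ib_i)$. Then $\nu\in(\oo_T^\times)^s$ is positive at $S_\HH$, and $W_v$ meets $Y_\nu(k_v)$ for each $v\in T$. By Proposition \ref{prop:dagger} and Theorem \ref{thm:construction} there is $x\in X(k)$ with $x_i\in\cO_T^\times$ and $x\in W_v$ for $v\in T$. The elements $u_i=a_i^{-1}x_ib_i^{-1}$ lie in $\cO_v^\times$ for every finite $v$. So they form a solution of \eqref{eq:unit} in the given neighbourhood.

Near a regular point, $Y_\nu(k_v)$ is a manifold of positive dimension. We may therefore remove any finite set of points from $W_v$ and repeat the construction. This gives infinitely many solutions.
\end{proof}

\begin{cor}
Under the same assumption, the solvability of \eqref{eq:unit} is decidable.
\end{cor}

\begin{proof}
By Grunewald--Segal \cite{GS80}, one can compute a finite generating set of the arithmetic group $\cO^\times$. Hence solvability modulo a given $m$ can be tested. Enumerate in parallel the candidate solutions and the moduli $m$. By the theorem, one eventually finds either a solution or a modulus for which there is none.
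\end{proof}

\section{Sums of units in division algebras}

\subsection{Differences of elements of norm one in a local maximal order}

\begin{lem}\label{lem:local}
Let $v$ be a finite place at which $\cO_v$ is maximal. Every $c\in\cO_v$ has the form $u'-u$ with $u,u'\in\cO_v^1$.
\end{lem}

\begin{proof}
We may assume $c\ne0$. Write $\cO_v=M_r(\Delta)$ as in (F5).

If $r\geq2$ we use Henriksen's argument \cite{Hen74}. Write $c=gdg'$ with $d=\diag(d_1,\dots,d_r)$. Moving diagonal units into $d$, we may take $g,g'\in\cO_v^1$. So it suffices to treat $d$. Let $\Pi$ be a cyclic permutation matrix, with one sign changed if necessary to make its determinant $1$. Put
\[
u'=\Pi+\diag(d_1,0,\dots,0),\qquad u=\Pi-\diag(0,d_2,\dots,d_r).
\]
The product of $\Pi^{-1}$ with a diagonal matrix having a zero on the diagonal is nilpotent. Hence $\Nrd(u)=\Nrd(u')=1$, and $u'-u=d$.

Now let $r=1$, and put $\beta=\Nrd(c)$. It is enough to find a field $K$ of degree $n$ over $k_v$ and $e\in K$ with
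\begin{equation}\label{eq:norms}
N_{K/k_v}(e)=\beta,\qquad N_{K/k_v}(1+e)=1 .
\end{equation}
Indeed, embed $K$ in $A_v$ by (F1), and put $u=ce^{-1}$ and $u'=u(1+e)$. Both have reduced norm one, so they lie in $\Delta$, and $u'-u=c$. Let $j\geq0$ be the valuation of $\beta$, let $\pi$ be a uniformizer of $k_v$, and let $\F_q$ be the residue field.

\emph{Case $j=0$.} Take $K$ unramified. By Lemma \ref{lem:finite}(1), the system \eqref{eq:norms} has a solution $\xi\in\F_{q^n}\setminus\F_q$ modulo $\pi$. The two differentials at $\xi$ are non-zero multiples of $\Tr(\xi^{-1}\,\cdot)$ and $\Tr((1+\xi)^{-1}\,\cdot)$. They are independent because $\xi\notin\F_q$, so Hensel's lemma applies.

\emph{Case $j=ni$ with $i\ge1$.} Take $K$ unramified and $e=\pi^ie'$. The system becomes
\[
N(e')=\pi^{-j}\beta,\qquad\pi^{-i}\bigl(N(1+\pi^ie')-1\bigr)=0 .
\]
The second equation has integral coefficients and reduces to $\Tr(e')=0$. By Lemma \ref{lem:finite}(3) there is a solution $\xi\notin\F_q$ modulo $\pi$. The forms $\Tr(\xi^{-1}\,\cdot)$ and $\Tr$ are independent, so Hensel's lemma applies again.

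\emph{Case $n\nmid j$.} Put $d=\gcd(n,j)$ and $m=n/d\geq2$. Let $K_0/k_v$ be unramified of degree $d$, and choose $b\in K_0$ with norm $\beta$. The valuation $j/d$ of $b$ is positive and prime to $m$. The Newton polygon shows that $h(t)=t^m-bt+b$ is irreducible over $K_0$. Let $-e$ be a root and $K=K_0(e)$. Then $N_{K/K_0}(e)=h(0)=b$ and $N_{K/K_0}(1+e)=h(1)=1$, which gives \eqref{eq:norms}.
\end{proof}

\subsection{Proof of the theorem on sums of units}

In this subsection $A$ is a division algebra.

\begin{thm}\label{thm:twounits}
Let $\cO$ be a maximal order. If $A$ is not exceptional, every element of $\cO$ is a sum of two units, in infinitely many ways. In all cases, every non-zero element of $\cO$ is a sum of three units.
\end{thm}

\begin{proof}
We have $0=u+(-u)$ for each of the infinitely many units $u$. By (F3), $\overline{\cO^\times}$ contains $\pm\prod_v\cO_v^1$. So by Lemma \ref{lem:local} every $c\in\cO$ is a sum of two elements of $\overline{\cO^\times}$. Applying this to $c-1$, we see that $c$ is also a sum of three. For $c\neq0$ apply Theorem \ref{thm:localglobal}, with $a_i=b_i=1$ and $s=2$ or $s=3$.
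\end{proof}

For orders that are not maximal we get the following, in contrast with \cite{JN07,Haj07}.

\begin{cor}
For every order $\cO$ of $A$ there is an integer $N$ such that every sum of units of $\cO$ is a sum of at most $N$ units.
\end{cor}

\begin{proof}
For each finite $v$, the set $\cO_v^1-\cO_v^1$ has non-empty interior, by the tangent space computation in Step 2 of Proposition \ref{prop:dense}. Hence $\cO_v^1-\cO_v^1+\cO_v^1-\cO_v^1$ contains a neighbourhood of $0$. For almost all $v$ it equals $\cO_v$, by Lemma \ref{lem:local}. Theorem \ref{thm:localglobal} now gives an integer $m>0$ such that every element of $m\cO$ is a sum of four units. Since $\cO/m\cO$ is finite, the claim follows.
\end{proof}

The next result shows that the exception in Theorems \ref{thm:localglobal} and \ref{thm:twounits} is necessary.

\begin{prop}\label{prop:counter}
Let $A$ be exceptional, and assume that $A\otimes\Q_p$ is a division algebra for some prime $p\geq5$. Let $\cO$ be a maximal order. There is an infinite arithmetic progression of integers $m$ for which the equation $u+u'=m$ has no solution in $\cO^\times$, but is solvable modulo every integer.
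\end{prop}

\begin{proof}
Solvability modulo every integer was shown in the proof of Theorem \ref{thm:twounits}. The local invariants of $A$ add up to zero, so there is a second prime $p'$ of local index four. Fix $\theta\in\Z_{p'}^\times\setminus\{\pm1\}$. Let $m\geq6$ be divisible by $p$, and so close to $\theta+\theta^{-1}$ in $\Z_{p'}$ that $m^2-4$ is a non-zero square in $\Q_{p'}$.

Suppose that $u$ and $m-u$ are units, and let $h(t)=\Nrd(t-u)\in\Z[t]$. The reduced norm of $M_2(\HH)$ is non-negative. Hence $h\geq0$ on $\R$, and $h(0)=h(m)=1$. With $\sigma=t(t-m)$ we can thus write
\[
h=\sigma^2+(at+b)\sigma+1,\qquad a,b\in\Z .
\]
The roots of $\sigma=-1$ are $\tau$ and $m-\tau$, with $0<\tau<1$, and at both of them $at+b\le2$. The roots of $\sigma=1$ are $-\tau'$ and $m+\tau'$, with $\tau'>0$, and at both of them $at+b\geq-2$. Compare $m-\tau$ with $-\tau'$ if $a>0$, and $\tau$ with $m+\tau'$ if $a<0$. In either case $|a|(m-1)\le4$, which is impossible. So $a=0$ and $|b|\le2$.

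As $A$ remains a division algebra at $p$ and at $p'$, the polynomial $h$ is a power of an irreducible polynomial over $\Q_p$, and likewise over $\Q_{p'}$. If $b=2$, then $h=(t^2-mt+1)^2$ has two distinct roots in $\Q_{p'}$, a contradiction. If $b=-2,-1,0,1$, then modulo $p$ the polynomial $h\equiv t^4+bt^2+1$ is, respectively,
\[
(t-1)^2(t+1)^2,\qquad\Phi_{12},\qquad\Phi_8,\qquad\Phi_3\Phi_6,
\]
where $\Phi_i$ is the $i$-th cyclotomic polynomial. Since $p^2\equiv1\pmod{24}$, each of these is a product of two coprime non-constant factors over $\F_p$. Hensel's lemma gives a contradiction.
\end{proof}

\begin{rem}\label{rem:quaternion}
(1) In a quaternion division algebra over $\Q$ that splits over $\R$, two units never suffice. If $m\geq3$ and $u$, $m-u$ are units, comparing reduced norms gives $\Trd(u)=m$. So $\Q(\sqrt{m^2+4})$ or $\Q(\sqrt{m^2-4})$ embeds in the algebra. There are at least two ramified primes, and we can choose $m$ so that $m^2+4$ is a square at one of them and $m^2-4$ is a square at another.

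(2) Let $X$ be a simple abelian variety whose endomorphism ring is a maximal order in an algebra of degree at least three over its centre. The centre is a CM field by Albert's classification. By Theorem \ref{thm:twounits}, every endomorphism of $X$ is a sum of two automorphisms.
\end{rem}

\appendix

\section{A lemma on norms in finite fields}

The following is a routine application of Gauss and Jacobi sums. We give the proof because parts (1) and (3) are needed for every $q$, however small. Write $N$ and $\Tr$ for the norm and trace of $\F_{q^n}/\F_q$.

\begin{lem}\label{lem:finite}
Let $n\geq3$ and $\alpha,\beta\in\F_q^\times$.

(1) There is $\xi\in\F_{q^n}\setminus\F_q$ with $N(\xi)=\alpha$ and $N(1+\xi)=\beta$.

(2) If $q$ is large in terms of $n$, there is a monic irreducible $f\in\F_q[t]$ of degree $n$ with $f(0)=\alpha$ and $f(1)=\beta$.

(3) There is $\xi\in\F_{q^n}\setminus\F_q$ with $N(\xi)=\alpha$ and $\Tr(\xi)=0$.
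\end{lem}

\begin{proof}
First let $n=3$. The monic cubics with values $\alpha,\beta$ at $0,1$ form a family $f_0+\lambda t(t-1)$ with $\lambda\in\F_q$. Each element of $\F_q\setminus\{0,1\}$ is a root of exactly one of them. So some member has no root and is irreducible. Taking for $-\xi$ one of its roots gives (1) and (2). The same argument with the family $t^3+\lambda t+\alpha$ gives (3).

Now let $n\geq4$. The number $R$ of $\xi\in\F_{q^n}$ with $N(\xi)=\alpha$ and $N(1+\xi)=\beta$ satisfies
\[
(q-1)^2R=\sum_{\chi,\chi'}\overline{\chi(\alpha)\chi'(\beta)}\sum_{\xi\neq0,-1}\chi(N\xi)\,\chi'(N(1+\xi)),
\]
where $\chi$ and $\chi'$ run over the characters of $\F_q^\times$. The inner sum is $q^n-2$ when both are trivial. It has absolute value $1$ for the $3(q-2)$ pairs with exactly one of $\chi,\chi',\chi\chi'$ trivial. For the other $(q-2)(q-3)$ pairs it is, up to sign, a Jacobi sum of absolute value $q^{n/2}$. Using $q^{n/2}\geq q^2$, we get
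\[
R\geq\frac{q^n-(q-2)(q-3)q^{n/2}-3q+4}{(q-1)^2}\geq\frac{q^2(5q-6)-3q+4}{(q-1)^2}=5q+4 .
\]
This exceeds $q$, which proves (1).

For (2) we need a solution $\xi$ that generates $\F_{q^n}$, and we then take $f(t)=N(t+\xi)$. If $n\geq5$, then $R\geq(1+o(1))q^{n-2}$, while there are at most $2q^{n/2}$ non-generators. If $n=4$, a non-generator lies in $\F_{q^2}$. The monic quadratic $N_{\F_{q^2}/\F_q}(t+\xi)$ then takes a square root of $\alpha$ as its value at $0$, and a square root of $\beta$ at $1$. This leaves at most four quadratics, hence at most eight elements $\xi$, and $R>8$.

For (3), fix a non-trivial additive character $\psi$ of $\F_q$. The number $R'$ of $\xi$ with $N(\xi)=\alpha$ and $\Tr(\xi)=0$ satisfies
\[
q(q-1)R'=\sum_{\chi}\sum_{a\in\F_q}\overline{\chi(\alpha)}\sum_{\xi\neq0}\chi(N\xi)\,\psi(a\Tr\xi).
\]
The trivial character contributes $q^n-q$. For non-trivial $\chi$, the inner sum vanishes if $a=0$ and is a Gauss sum of absolute value $q^{n/2}$ otherwise. Therefore
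\[
R'\geq\frac{q^n-(q-1)(q-2)q^{n/2}-q}{q(q-1)}\geq\frac{q^2(3q-2)-q}{q(q-1)}=3q+1>q .\qedhere
\]
\end{proof}

\end{document}
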